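\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restated}{Theorem \ref{thm:main} {\normalfont(Restated)}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\s}{\mathfrak{s}}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\SW}{SW}
\DeclareMathOperator{\lk}{lk}

\title{Wall-crossing and exotic slice disks\\ of Whitehead doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sano showed that the Whitehead doubles of the pretzel knots $P(-3,3,-3)$ and $P(-5,5,-5)$ are not isotopy-equivariantly slice, and hence bound exotic pairs of disks. His proof rests on a large machine computation in involutive Khovanov homology. We give a short proof by hand, which applies to $P(-p,p,-p)$ for every odd $p\ge 3$. It uses elementary Kirby calculus and the Seiberg--Witten wall-crossing formula for closed $4$-manifolds, and needs no knot homology or Floer theory.
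\end{abstract}

\section{Introduction}

A \textit{strongly invertible knot} is a knot $K\subset S^3$ together with a half-turn $\tau$ of $S^3$ that preserves $K$ and reverses its orientation \cite{Sak86}. Such knots are a standard source of exotic surfaces. Since $\tau$ extends linearly over $D^4$, each slice disk $D$ of $K$ has a partner $\tau D$. In various examples the two have been told apart by knot Floer homology \cite{DMS23}, Khovanov homology \cite{HS24} and singular instanton homology \cite{DMT26}. One calls $K$ \textit{isotopy-equivariantly slice} if some smooth slice disk $D$ is smoothly isotopic to $\tau D$ rel boundary.

In \cite[Theorem 1]{San26}, Sano proved that for $p=3,5$ neither the pretzel knot $P(-p,p,-p)$ nor its positive untwisted Whitehead double is isotopy-equivariantly slice. He developed involutive Khovanov homology for tangles and used it to compute the equivariant Rasmussen invariant of the doubles by computer. For $p=5$ this involved a $72$-crossing diagram and took $17$ hours with $3$ TB of memory. As he notes, the case $p=3$ also follows from work of Dai, Mallick and Taniguchi \cite[Theorem 7.8]{DMT26}.

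In this paper, we replace the computation by a surgery argument that is uniform in $p$.

\subsection*{Motivating problem}

Sano asks whether a strongly invertible slice knot $K$ is isotopy-equivariantly slice exactly when its double $\Wh(K)$ is. We show that both fail for an infinite family of ribbon knots. We equip $P(-p,p,-p)$ with the inversion used in \cite[Section 6]{San26}, whose axis runs along the middle column (Figure~\ref{fig:link}). The double is placed symmetrically in an invariant tubular neighborhood of the companion. Either of the two ways of doing so is allowed.

\begin{maintheorem}\label{thm:main}
Let $p\ge3$ be odd and $K=P(-p,p,-p)$. Neither $K$ nor $\Wh(K)$ is isotopy-equivariantly slice. Thus, for every slice disk $D$ of $K$, the disks $D$ and $\tau D$ are not smoothly isotopic rel boundary, and neither are $\Wh(D)$ and $\tau\Wh(D)$. The latter two are topologically isotopic rel boundary, so they form an exotic pair.
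\end{maintheorem}

The cases $p=3,5$ are Sano's theorem. We have not found the statement about $\Wh(K)$ for $p\ge7$ in the literature.

\subsection*{An obstruction from wall-crossing}

Write $T$ for the right-handed trefoil, $U$ for the unknot, and $A^r$ for an oriented link $A$ with all orientations reversed.

\begin{maintheorem}\label{thm:obstruction}
Let $W$ be a compact oriented smooth $\FF_2$-homology $4$-ball whose boundary $Y$ is an integral homology sphere. Let $A\cup\gamma\cup\delta$ be an oriented framed link in $Y$, where $A$ has $n$ components and $\gamma,\delta$ are knots, with linking matrix
\[
 (-I_n)\oplus\begin{pmatrix}0&1\\1&-N\end{pmatrix},\qquad N\text{ even}.
\]
Suppose that surgery on this link gives $S^3_{+1}(T)$, as an oriented manifold. Then no orientation-preserving diffeomorphism of $W$ carries $A\cup\gamma\cup\delta$ to a link isotopic in $Y$ to $A^r\cup\gamma\cup\delta$.
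\end{maintheorem}

Here the components of $A$ may be permuted. Theorem~\ref{thm:obstruction} is an instance of the strong cork criterion of Konno, Mallick and Taniguchi \cite[Theorem 1.8]{KMT23}, which they prove using families Seiberg--Witten theory. We derive it directly from the classical wall-crossing formula. The use of chambers to constrain diffeomorphisms goes back to Friedman and Morgan \cite{FM88}.

\subsection*{Symmetric surgery links}

To apply Theorem~\ref{thm:obstruction}, we find two symmetric links in the exterior of $K$. Surgery on the first turns $K$ into $T$, and surgery on the second turns $K$ into $U$. The first link alone settles the case of $K$. The double branched cover of $\Wh(K)$ contains two copies of the exterior of $K$, and we put one link in each.

Several ingredients come from earlier work. The $(-1)$-framed handles are the interchanging and spin$^c$-conjugating cobordisms of Dai, Hedden and Mallick \cite{DHM23}. Definite cobordisms on branched covers of Whitehead doubles appear in \cite{HK12}, in the tradition of \cite{CoG88}. The closest precedent is \cite{DMT26}, where branched covers transfer Floer-theoretic obstructions from $K$ to $\Wh(K)$.

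What we add is the choice of links, and in particular the Hopf link $\gamma\cup\delta$ around the middle column. It removes any even number of full twists from that column at the cost of $b^+=1$, and $\tau$ preserves it up to isotopy. This lets a single manifold, the $E_8$ plumbing, serve as a cap for every $p$.

\subsection*{Future directions}

Our argument does not compute the equivariant Rasmussen invariant. It therefore does not answer the question of \cite{San26} whether that invariant is non-trivial for every $\Wh(P(-p,p,-p))$.

\subsection*{Organization}

Section~\ref{sec:sw} recalls the wall-crossing formula and proves Theorem~\ref{thm:obstruction}. Section~\ref{sec:balls} produces homology balls from symmetric slice disks. Section~\ref{sec:diagram} constructs the two links and proves Theorem~\ref{thm:main}.

\section{Seiberg--Witten invariants for $b^+=1$}\label{sec:sw}

\subsection{Wall-crossing}

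We begin with the gauge-theoretic input. Let $X$ be a closed connected oriented smooth $4$-manifold with $b_1=0$ and $b^+=1$. The cone $\{x\in H^2(X;\RR)\mid x^2>0\}$ has two components, $C$ and $-C$. Let $\s$ be a spin$^c$ structure with $c_1(\s)^2=\sigma(X)+8$. Since $2\chi(X)+3\sigma(X)=\sigma(X)+8$, the Seiberg--Witten moduli space has expected dimension zero.

For a generic metric and perturbation $\eta$, the self-dual harmonic part of $\eta-2\pi c_1(\s)$ lies in one of the two components. If it lies in $C$, let $\SW(\s,C)\in\FF_2$ be the number of solutions modulo $2$. The following is standard; see \cite{KM94}, \cite{LL95} and \cite[Sections 6.8--6.9]{Mor96}.

\begin{theorem}\label{thm:sw}
The number $\SW(\s,C)$ depends only on $\s$ and $C$, and satisfies:
\begin{enumerate}
\item (naturality) $\SW(f^*\s,f^*C)=\SW(\s,C)$ for every orientation-preserving diffeomorphism $f$ of $X$;
\item (conjugation) $\SW(\bar\s,C)=\SW(\s,-C)$;
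\item (wall-crossing) $\SW(\s,C)+\SW(\s,-C)=1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:sw}
No orientation-preserving diffeomorphism $f$ of $X$ satisfies both $f^*\s\cong\bar\s$ and $f^*C=C$.
\end{corollary}

\begin{proof}
Otherwise $\SW(\s,C)=\SW(\bar\s,C)=\SW(\s,-C)$ by (1) and (2), contradicting (3).
\end{proof}

\subsection{Capping off with the $E_8$ plumbing}

We use two facts about the Poincar\'e sphere. First, the negative definite $E_8$ plumbing $Q$ has oriented boundary $-S^3_{+1}(T)$, which is $(-1)$-surgery on the left-handed trefoil \cite{GS99}. Second, every diffeomorphism of the Poincar\'e sphere is isotopic to the identity \cite{BO91}; see also \cite{McC02}.

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Suppose that $g$ is such a diffeomorphism. Attach $2$-handles to $W$ along the link to obtain $W'$, and put $X=W'\cup Q$.

After an isotopy in a collar of $Y$, we have $g(A)=A^r$, $g(\gamma)=\gamma$ and $g(\delta)=\delta$. Framings in $Y$ are integers, which $g$ preserves. So we may further assume that $g$ maps attaching regions $S^1\times D^2$ to one another, by $(z,w)\mapsto(\bar z,\bar w)$ along $A$ and by the identity along $\gamma$ and $\delta$. Both maps extend over $D^2\times D^2$, so $g$ extends over $W'$. Its restriction to $\partial W'$ is isotopic to the identity, so it extends further to a diffeomorphism $f$ of $X$.

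The manifold $X$ is glued together along homology spheres. Hence $H_1(X)\cong H_1(W)$ is finite of odd order, and the intersection form of $X$ is
\[
 (-I_n)\oplus\begin{pmatrix}0&1\\1&-N\end{pmatrix}\oplus(-E_8).
\]
The middle summand has determinant $-1$, so $b^+(X)=1$ and $\sigma(X)=-n-8$. This summand contains a class of positive square, and $f$ acts on it as the identity. Thus $f^*C=C$.

Let $c\in H^2(X;\ZZ)$ be Poincar\'e dual to the sum of the $n$ classes given by the handles along $A$. Then
\[
 f^*c=-c,\qquad c^2=-n=\sigma(X)+8,
\]
and $c$ is characteristic because the other two summands are even. As $H_1(X)$ has odd order, there is a unique spin$^c$ structure $\s$ with $c_1(\s)=c$, and uniqueness gives $f^*\s\cong\bar\s$. This contradicts Corollary~\ref{cor:sw}.
\end{proof}

\section{Homology balls from symmetric disks}\label{sec:balls}

In this section $K$ is any strongly invertible knot. Let $V$ be a thin $\tau$-invariant tubular neighborhood of $K$ containing $\Wh(K)$, and let $E$ be the closure of $S^3\setminus V$. We write $\mu_J,\lambda_J$ for the meridian and Seifert longitude of a knot $J$.

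\subsection{The branched cover of a Whitehead double}

Let $\Sigma$ be the double cover of $S^3$ branched along $\Wh(K)$. It is an integral homology sphere, since $\Wh(K)$ has Alexander polynomial $1$. The pattern has winding number zero, so the cover is trivial over $E$, and
\[
 \Sigma=E_1\cup\widetilde V\cup E_2
\]
with $E_1,E_2$ copies of $E$. Let $M(J_1,J_2)$ be the result of replacing each $E_i$ by the exterior of a knot $J_i$, matching meridians and longitudes. The next lemma is well known (compare \cite{MO07,HK12}). We include the proof because the sign matters.

\begin{lemma}\label{lem:cover}
For every knot $J$, we have $M(J,U)\cong S^3_{1/2}(J)$ as oriented manifolds.
\end{lemma}

\begin{proof}
View $V$ as the exterior of an unknot $m$, so that $\mu_K=\lambda_m$ and $\lambda_K=\mu_m$. The pattern $\Pi\subset V$ and the curve $m$ form the Whitehead link, whose components can be interchanged by an isotopy. So we may take $\Pi$ to be an axis perpendicular to the page, with $m$ drawn as the positive Whitehead pattern in an annulus around it. This diagram of $m$ has two crossings, both positive. Its blackboard framing is therefore $\lambda_m+2\mu_m$.

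The double cover of $S^3$ branched along $\Pi$ is $S^3$, and $\widetilde V$ is the exterior of the two lifts $m_1,m_2$ of $m$. In the lifted diagram every crossing is between $m_1$ and $m_2$. Hence $m_1$ is unknotted, and its Seifert longitude is its blackboard framing, the lift of $\lambda_m+2\mu_m$.

Gluing in the exterior of $U$ simply restores the neighborhood of $m_2$, since $\lambda_U=\mu_m$ bounds a disk there. The complement in $M(J,U)$ of the exterior of $J$ is thus the exterior of $m_1$. This is a solid torus with meridian $\lambda_m+2\mu_m=\mu_J+2\lambda_J$.
\end{proof}

\subsection{Extending the involution}

\begin{lemma}\label{lem:balls}
\leavevmode
\begin{enumerate}
\item If $K$ is isotopy-equivariantly slice, then $S^3_{+1}(K)$ bounds a homology ball with an orientation-preserving diffeomorphism that restricts to $\tau$ on $E$.
\item If $\Wh(K)$ is isotopy-equivariantly slice, then $\Sigma$ bounds an $\FF_2$-homology ball with an orientation-preserving diffeomorphism that restricts to $\tau$ on each of $E_1$ and $E_2$.
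\end{enumerate}
\end{lemma}

\begin{proof}
In either case, let $\Delta$ be a slice disk isotopic to $\tau\Delta$ rel boundary. Composing $\tau$ with the end of an ambient isotopy gives an orientation-preserving diffeomorphism $g$ of $D^4$ with $g|_{S^3}=\tau$ and $g(\Delta)=\Delta$. By uniqueness of tubular neighborhoods, we may assume that $g$ acts as an orthogonal bundle map on a thin tubular neighborhood of $\Delta$.

(1) Remove this neighborhood, and attach a $(-1)$-framed $2$-handle along a $\tau$-invariant meridian of $K$ lying in $V$. The exterior of $\Delta$ is a homology circle whose first homology is generated by the meridian, so the result is a homology ball. Its boundary is $S^3_{+1}(K)$ by a slam-dunk. Since $g$ preserves the framed meridian, it extends over the handle as in the proof of Theorem~\ref{thm:obstruction}.

(2) The double cover of $D^4$ branched along $\Delta$ is an $\FF_2$-homology ball \cite{CaG86}. The complement of $\Delta$ has only one connected double cover, so $g$ lifts. The lift is smooth because $g$ is a bundle map near $\Delta$. Composing with the deck transformation if necessary, we may assume that the lift preserves $E_1$, and hence $E_2$. It then acts on each of them by $\tau$.
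\end{proof}

\section{Diagrammatic construction}\label{sec:diagram}

From now on $K=P(-p,p,-p)$ with $p\ge3$ odd. Positive entries count right-handed half-twists. The two strands in each column are oppositely oriented, so the outer crossings of $K$ are positive, as in \cite{San26}. We take $\tau(x,y,z)=(-x,y,-z)$. Figure~\ref{fig:link} is the usual pretzel diagram, with the point at infinity moved along the axis so that the outer columns lie side by side.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[line width=0.8pt,
  over/.style={preaction={draw=white,line width=4.5pt}}]
\draw[gray,dotted] (0,-3.0) -- (0,3.7);
% arcs passing behind
\draw[red] (1.3,-1.9) arc[start angle=0,end angle=180,radius=0.3];
\draw[red,over] (0.9,-1.9) arc[start angle=0,end angle=180,x radius=0.9,y radius=0.16];
\draw[blue] (-1.0,1.15) arc[start angle=0,end angle=180,x radius=0.6,y radius=0.16];
\draw[blue] (2.2,1.15) arc[start angle=0,end angle=180,x radius=0.6,y radius=0.16];
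\draw[blue] (0.45,1.65) arc[start angle=0,end angle=90,x radius=0.45,y radius=1.55];
\draw[blue] (-0.45,1.65) arc[start angle=180,end angle=270,x radius=0.45,y radius=1.55];
% the knot
\draw[over,rounded corners=8pt] (-1.3,2.4) -- (-1.3,2.8) -- (1.3,2.8) -- (1.3,2.4);
\draw[over,rounded corners=8pt] (-1.3,1.6) -- (-1.3,0.5) -- (1.3,0.5) -- (1.3,1.6);
\foreach \e in {1,-1}{
 \begin{scope}[xscale=\e]
  \draw[over] (1.9,1.6) -- (1.9,0.6) .. controls (1.9,-0.4) and (0.3,0.1) .. (0.3,-0.6);
  \draw[over,rounded corners=8pt] (1.9,2.4) -- (1.9,2.8) -- (2.9,2.8) -- (2.9,-2.6) -- (0.3,-2.6) -- (0.3,-1.4);
 \end{scope}}
% arcs passing in front
\draw[blue,over] (-2.2,1.15) arc[start angle=180,end angle=360,x radius=0.6,y radius=0.16];
\draw[blue,over] (1.0,1.15) arc[start angle=180,end angle=360,x radius=0.6,y radius=0.16];
\draw[blue,over] (0,3.2) arc[start angle=90,end angle=180,x radius=0.45,y radius=1.55];
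\draw[blue,over] (0,0.1) arc[start angle=270,end angle=360,x radius=0.45,y radius=1.55];
\draw[red,over] (-0.9,-1.9) arc[start angle=180,end angle=360,x radius=0.9,y radius=0.16];
\draw[red,over] (0.7,-1.9) arc[start angle=180,end angle=360,radius=0.3];
% twist boxes and labels
\draw[fill=white] (-2.2,1.6) rectangle (-1.0,2.4); \node at (-1.6,2.0) {$-p$};
\draw[fill=white] (1.0,1.6) rectangle (2.2,2.4); \node at (1.6,2.0) {$-p$};
\draw[fill=white] (-0.6,-1.4) rectangle (0.6,-0.6); \node at (0,-1.0) {$p$};
\node[blue] at (-2.47,1.15) {$\alpha$};
\node[blue] at (2.53,1.15) {$\tau\alpha$};
\node[blue] at (0.45,3.3) {$\beta$};
\node[red] at (-1.15,-1.9) {$\gamma$};
\node[red] at (1.5,-1.9) {$\delta$};
\end{tikzpicture}
\caption{The knot $K$ and the surgery curves. The boxes count vertical half-twists, and $\tau$ is the half-turn about the dotted line.}
\label{fig:link}
\end{figure}

Let $\alpha$ be a circle around the left column. Let $\gamma$ be a $\tau$-invariant circle around the middle column, and let $\delta$ be a small meridian of $\gamma$ with $\lk(\gamma,\delta)=1$. All three have linking number zero with $K$. Recall that $(-1/k)$-surgery on a circle around a column adds $2k$ to the entry of that column.

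Let $A_k$ consist of $k$ parallel copies of $\alpha$, stacked along the column, together with their images under $\tau$ taken with the reversed orientation. Then $\tau A_k=A_k^r$, and $(-1)$-surgery on all components of $A_k$ adds $2k$ to both outer entries.

\subsection{From $K$ to the trefoil}

Write $p=2N+\varepsilon$ with $N$ even and $\varepsilon=\pm1$, and put $j=(p-2-\varepsilon)/2$. Since $p\ge3$, we have $j\ge0$. Give the link
\[
 L=A_j\cup\gamma\cup\delta
\]
the framings $-1$ on $A_j$, $0$ on $\gamma$ and $-N$ on $\delta$. Its linking matrix has the form required in Theorem~\ref{thm:obstruction}.

\begin{proposition}\label{prop:trefoil}
The link $\tau L$ is isotopic in $E$ to $A_j^r\cup\gamma\cup\delta$, and surgery on $L$ turns $(S^3,K)$ into $(S^3,T)$.
\end{proposition}

\begin{proof}
The map $\tau$ rotates $\gamma$ along itself and so preserves its orientation. Hence $\tau\delta$ is again a positive meridian of $\gamma$. Sliding it halfway around $\gamma$ returns it to $\delta$.

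By a slam-dunk, surgery on $\gamma\cup\delta$ is $(1/N)$-surgery on $\gamma$. This changes the middle entry to $p-2N=\varepsilon$. So $K$ becomes $P(-2-\varepsilon,\varepsilon,-2-\varepsilon)$.

For $\varepsilon=-1$ this is $P(-1,-1,-1)$, the positive three-crossing diagram of $T$. For $\varepsilon=1$ it is $P(-3,1,-3)$, which is a two-bridge knot because one entry is $1$. In both cases the symmetrized Seifert matrix is $\left(\begin{smallmatrix}-2&\varepsilon\\ \varepsilon&-2\end{smallmatrix}\right)$. Thus $P(-3,1,-3)$ has determinant $3$, so it is a trefoil, and it has the same signature as $T$, so it is $T$.
\end{proof}

\subsection{From $K$ to the unknot}

\begin{proposition}\label{prop:unknot}
There is an oriented link $B\subset E$ with $\tau B=B^r$ such that all pairwise linking numbers in $K\cup B$ vanish, and $(-1)$-surgery on all components of $B$ turns $(S^3,K)$ into $(S^3,U)$.
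\end{proposition}

\begin{proof}
Put $k=(p-1)/2$. Surgery on $A_k$ turns $K$ into $K'=P(-1,p,-1)$. It changes the picture only inside two balls around the outer columns, which we take to contain $A_k$.

The two outer crossings of $K'$ form a clasp centered on the axis. We model this clasp by the two helices
\[
 x\longmapsto(x,\ \pm\cos\pi x,\ \pm\sin\pi x),\qquad |x|\le\tfrac34 .
\]
The crossings are at $x=\pm\frac12$, and we take the two balls to lie in $|x|>\frac14$. Let $\beta$ be the ellipse $25x^2+\frac14y^2=1$ in the plane $z=0$; see Figure~\ref{fig:link}. It misses the helices and the two balls, so it is also a curve in $E$, unlinked from $A_k$. Since $\tau$ acts on the plane $z=0$ as a reflection, $\tau\beta=\beta^r$.

The screw motion along the $x$-axis preserves the helices. A quarter turn of it carries $\beta$ to an ellipse in the plane $y=0$ that surrounds the crossing at $x=\frac12$. So, in the complement of $K'$, the curve $\beta$ is isotopic to a circle around the right column. It follows that $\lk(\beta,K)=\lk(\beta,K')=0$, and that $(-1)$-surgery on $\beta$ turns $K'$ into $P(-1,p,1)$. This is the unknot: the outer crossings cancel, and the middle column then untwists. Take $B=A_k\cup\beta$.
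\end{proof}

\subsection{Proof of the main theorem}

\begin{restated}
For odd $p\ge3$ and $K=P(-p,p,-p)$, neither $K$ nor $\Wh(K)$ is isotopy-equivariantly slice. For every slice disk $D$ of $K$, the disks $D$ and $\tau D$ are not smoothly isotopic rel boundary, and the disks $\Wh(D)$ and $\tau\Wh(D)$ are topologically but not smoothly isotopic rel boundary.
\end{restated}

\begin{proof}
Every component of $L$ and of $B$ is null-homologous in $E$. Their linking numbers and framings are therefore the same in any homology sphere containing $E$, and surgery on $L$ or $B$ preserves the Seifert longitude on $\partial E$.

\medskip\noindent
\textbf{The knot $K$.} Suppose that $K$ is isotopy-equivariantly slice, and take the homology ball and diffeomorphism of Lemma~\ref{lem:balls}(1). By Proposition~\ref{prop:trefoil}, the diffeomorphism carries $L\subset E\subset S^3_{+1}(K)$ to $A_j^r\cup\gamma\cup\delta$ up to isotopy, and surgery on $L$ gives $S^3_{+1}(T)$. This contradicts Theorem~\ref{thm:obstruction}.

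\medskip\noindent
\textbf{The knot $\Wh(K)$.} Suppose that $\Wh(K)$ is isotopy-equivariantly slice, and take the $\FF_2$-homology ball and diffeomorphism of Lemma~\ref{lem:balls}(2). Let $\lambda$ be a $\tau$-invariant Seifert longitude of $K$, pushed slightly into $E$. Then $\tau\lambda=\lambda^r$, and $\lambda$ has linking number zero with every component of $L$.

Place $L\cup\lambda$ in $E_1$ and $B$ in $E_2$, and put
\[
 A=A_j\cup\lambda\cup B\subset\Sigma,
\]
with all framings $-1$. Curves in different copies of $E$ have linking number zero, so $A\cup\gamma\cup\delta$ has the linking matrix of Theorem~\ref{thm:obstruction}. The diffeomorphism acts as $\tau$ on both copies, so it carries this link to $A^r\cup\gamma\cup\delta$ up to isotopy.

By Propositions~\ref{prop:trefoil} and~\ref{prop:unknot} and Lemma~\ref{lem:cover}, surgery on $L\cup B$ turns $\Sigma$ into $M(T,U)=S^3_{1/2}(T)$, in which $\lambda$ is a Seifert longitude of $T$. Now $\frac12$-surgery on $T$ is $(+1)$-surgery on two parallel longitudes, and the $(-1)$-framed curve $\lambda$ cancels one of them. So surgery on the whole link gives $S^3_{+1}(T)$, again contradicting Theorem~\ref{thm:obstruction}. The assertions about smooth isotopy follow.

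\medskip\noindent
\textbf{Topological isotopy.} Here we argue as in \cite{San26}. By Conway and Powell \cite[Theorem 1.2]{CP21}, in the form stated in \cite[Theorem 2.2]{Hay21}, two smooth slice disks for the same knot whose complements have fundamental group $\ZZ$ are topologically isotopic rel boundary. So it suffices to know that $\pi_1(D^4\setminus\Wh(D))\cong\ZZ$, since the same then holds for $\tau\Wh(D)$.

This is \cite[Proposition 2.1]{GHKP23}, and we recall the reason. The disk $\Wh(D)$ consists of two parallel copies of $D$ and one band. Inside the neighborhood $D\times D^2$ it is a ribbon disk for an unknot, so its complement there has fundamental group $\ZZ$. The meridian of $D$ is trivial in this group, because the pattern has winding number zero. That meridian normally generates $\pi_1(D^4\setminus D)$, so van Kampen's theorem gives $\pi_1(D^4\setminus\Wh(D))\cong\ZZ$.
\end{proof}

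\end{document}
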